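\documentclass[11pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\dist}{dist}

\title{A short proof that distance colouring of high-girth planar graphs is tree-like}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kang and van Loon proved that a planar graph of large maximum degree $d$, and of large girth in terms of $t$, needs no more colours than the worst tree of maximum degree $d$, both for distance-$t$ edge-colouring with $t$ odd and for distance-$t$ vertex-colouring with $t$ even. They also proved that this fails in the other parities.
We give a short, self-contained proof of their theorem. One greedy colouring, in breadth-first order with a tie-break, gives both upper bounds. It works for every $d\ge 4$ once the girth exceeds $10t$, where the earlier requirement was quadratic in $t$. One parity count gives both negative statements.

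\smallskip
{\footnotesize
{\em Keywords}: distance colouring, greedy colouring, planar graphs, girth.}
\end{abstract}

\section{Introduction}\label{sec:intro}

We start from two results in which a planar graph is no harder to colour than a star.

Vizing~\cite{Viz65} showed that $d$ colours suffice for the edges of a simple planar graph of maximum degree $d\ge 8$. Borodin {\em et al.}~\cite{BGINT04} showed that $d+1$ colours suffice for the square of a planar graph of girth at least $7$ and large maximum degree $d$. Kang and van Loon~\cite{KaLo19} found that these are the first two cases of a pattern that continues through all distances, alternating between edges and vertices. Our aim is to give a simple explanation for it.

Fix a positive integer $t$. A {\em distance-$t$ colouring} of the vertices (edges) of a graph $G$ gives different colours to any two of them at distance at most $t$ in $G$ (in the line graph of $G$). The least number of colours in such a colouring is written $\chi_t(G)$ ($\chi'_t(G)$). For $d\ge3$, put
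\begin{align}
\tau'_t(d)&:=\sum_{k=1}^{(t+1)/2}d(d-1)^{k-1} \ \ (t\text{ odd}),&
\tau_t(d)&:=1+\sum_{k=1}^{t/2}d(d-1)^{k-1} \ \ (t\text{ even}),\label{eqn:vertexball}\\
\tau'_t(d)&:=1+2\sum_{k=1}^{t/2}(d-1)^{k} \ \ (t\text{ even}),&
\tau_t(d)&:=2\sum_{k=0}^{(t-1)/2}(d-1)^{k} \ \ (t\text{ odd}).\label{eqn:edgeball}
\end{align}
These sums appear in closed form in~\cite{KaLo19}. They count the edges and the vertices in a ball of radius $t/2$ in the $d$-regular tree, centred at a vertex in~\eqref{eqn:vertexball} and at the midpoint of an edge in~\eqref{eqn:edgeball}. It is well known that they are the largest values of $\chi'_t$ and $\chi_t$ among trees of maximum degree $d$.

\begin{theorem}[Kang and van Loon~\cite{KaLo19}]\label{thm:main}
Let $t\ge1$. There is a number $g$ such that, for all sufficiently large $d$, the bound $\chi'_t(G)\le\tau'_t(d)$ holds for all planar graphs $G$ of maximum degree $d$ and girth at least $g$, if and only if $t$ is odd. The same is true of the bound $\chi_t(G)\le\tau_t(d)$ if and only if $t$ is even.
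\end{theorem}

\noindent
For $d\ge4$, the proof in~\cite{KaLo19} gives $g=6(t^2+2t-1)$ for edges and $g=6(t^2+t-2)$ for vertices. A variant gives $g=30t-6$ for edges when $d\ge t+2$. We obtain $g=10t+1$ for edges and vertices alike and for all $d\ge 4$ (Theorem~\ref{thm:girth}), which improves on all three bounds.

The only earlier proof we know for general $t$ is the original one. It takes a minimal counterexample, bounds the heights of its pendant trees, and finds a long path from which only such trees hang. An induction on the height then locates either a bare subpath or a tree that is tallest in its vicinity. These two configurations are reduced separately, the second by an inequality in $d$, $t$ and the height. The argument is then adapted from edges to vertices.

We keep the long path, but never examine the trees that hang from it. We delete its middle edge, colour by induction, and recolour greedily, working inwards from both ends of the path. Breadth-first order from one root is the standard way to colour a tree, cf.~\cite[Sec.~2]{KaLo19}. The new observation is that it also works from two roots, provided ties are broken in favour of whatever is nearer to the path between them. The degree condition enters only as the inequality $2+2\le d$.

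The other ingredients have precedents. The existence of the long path is folklore, cf.~e.g.~\cite{GGH01,NRS97}. Counting paths by cutting them near the middle is a familiar way to colour graph powers up to a factor depending on $t$; see Kierstead, Yang and Yi~\cite{KYY20}, who sharpen bounds of Agnarsson and Halld\'orsson~\cite{AgHa03}. For the negative half of Theorem~\ref{thm:main} we use the examples of~\cite{KaLo19}, odd cycles with trees attached, and the observation made there that each edge of the cycle is surrounded by all the colours. A parity count replaces the comparison of colour sets around the cycle.

Two questions from~\cite{KaLo19} are not addressed here: whether $d=3$ can be allowed, and whether $g$ can be chosen independently of $t$.

\subsubsection*{Structure of the paper}

Section~\ref{sec:trees} contains the counting lemma behind the greedy colouring. In Section~\ref{sec:girth} we deduce the positive half of Theorem~\ref{thm:main}, and we finish with the negative half in Subsection~\ref{sub:other}.

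\subsubsection*{Notation and terminology}

Graphs are finite and simple unless we say otherwise, and forests have infinite girth. We view each edge as a segment of length $1$, and when measuring distances we identify an edge with its midpoint. The distance between two edges is then their distance in the line graph, so edges and vertices can be treated together.

Until Subsection~\ref{sub:other}, an {\em element} is an edge if $t$ is odd and a vertex if $t$ is even, and $\tau$ is the corresponding quantity in~\eqref{eqn:vertexball}. A {\em route} is a shortest path from one element to another, traversed at unit speed. Its length $n$ is an integer. It meets vertices at times $0,1,\dots,n$ if $t$ is even, and at times $\frac12,\frac32,\dots,n-\frac12$ if $t$ is odd.

\section{Trees attached at two leaves}\label{sec:trees}

An {\em ear} of a connected graph $G$ is a subtree $T$, with two specified non-adjacent leaves $a$ and $b$, that contains every edge of $G$ meeting $V(T)\setminus\{a,b\}$. Its {\em spine} is the path $P$ from $a$ to $b$ in $T$. Let $H$ be the graph obtained from $G$ by deleting $V(T)\setminus\{a,b\}$. For a point $x$ of $G$, write
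\[
\rho(x):=\dist(x,H)\qquad\text{and}\qquad h(x):=\dist(x,P).
\]
We order the elements by $\rho$ and break ties by $h$. That is, $y\preceq x$ means that either $\rho(y)<\rho(x)$, or $\rho(y)=\rho(x)$ and $h(y)\le h(x)$. See Figure~\ref{fig:ear}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.85,dot/.style={circle,fill,inner sep=0pt,minimum size=4.5pt}]
\fill[gray!20] (0,0) .. controls (1,-1.3) and (8,-1.3) .. (9,0) .. controls (11,-2.5) and (-2,-2.5) .. (0,0);
\node at (4.5,-1.42) {$H$};
\node at (4.5,-0.4) {$P$};
\draw (0,0) -- (9,0);
\foreach \i in {0,...,9} {\node[dot] at (\i,0) {};}
\foreach \i in {2,3,4,6,7} {\draw (\i,0) -- (\i,0.9); \node[dot] at (\i,0.9) {};}
\foreach \i in {3,7} {
  \foreach \s in {-0.35,0.35} {\draw (\i,0.9) -- (\i+\s,1.7); \node[dot] at (\i+\s,1.7) {};}
}
\draw[line width=1.8pt] (4,0.9) -- (4,0) -- (2,0) -- (2,0.9);
\node[above] at (0,0.05) {$a$};
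\node[above] at (9,0.05) {$b$};
\node[right] at (4,0.9) {$x$};
\node[left] at (2,0.9) {$y$};
\node[right] at (3.35,1.7) {$z$};
\end{tikzpicture}
\end{center}
\caption{An ear, with a route from $x$ to an element $y\preceq x$ in bold. Here $\rho(z)=\rho(x)=5$, and the tie-break puts $z$ after $x$.}\label{fig:ear}
\end{figure}

\begin{lemma}\label{lem:count}
Let $d\ge4$, and fix an ear in a connected graph of maximum degree at most $d$. If $x$ is an element with $\rho(x)>t/2$, then at most $\tau$ elements $y\preceq x$, including $x$ itself, lie within distance $t$ of $x$.
\end{lemma}

\begin{proof}
We count the routes of length $n\le t$ from $x$ to elements $y\preceq x$. If such a route ever moves away from $P$ along an edge of $T$, then it does so until it ends, with $\rho$ and $h$ both increasing at unit speed. Let $u\ge0$ be the length of this final {\em climb}. Then
\[
\rho(y)\ge\rho(x)-(n-u)+u\qquad\text{and}\qquad h(y)\ge u.
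\]
Since $y\preceq x$, it follows that
\begin{align}\label{eqn:climb}
u\le n/2,\quad\text{with equality only if } n/2\le h(x).
\end{align}
So the route does not climb in its first half. Nor has it reached $H$ by its halfway point, because $\rho(x)>n/2$. Hence the first half heads straight for $P$ and, if it has length to spare, follows $P$ in one of the two directions.

Let $w_n$ be the number of possibilities for the first half together with the direction in which the route leaves its halfway point, where $w_0=1$.
\begin{itemize}
\item If $n/2\le h(x)$, the first half is unique. So $w_n\le d-1$ if the halfway point is a vertex, and $w_n\le1$ if it is not.
\item If $n/2>h(x)$, there are at most two first halves, and by~\eqref{eqn:climb} each must continue along $P$. So $w_n\le2$.
\end{itemize}

Now let $1\le k\le\lceil t/2\rceil$, and let $n\in\{2k-1,2k\}$ have the same parity as $t$. The halfway point is a vertex for routes of length $n$, but not for routes of length $n-1$. According as $n/2\le h(x)$ or not, $w_{n-1}+w_n$ is therefore at most $1+(d-1)$ or at most $2+2$. In both cases it is at most $d$. A route of either length has exactly $k-1$ vertices strictly between its halfway point and its end, with at most $d-1$ ways to continue at each. So at most $d(d-1)^{k-1}$ of our routes have length $n-1$ or $n$.

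Summing over $k$, and adding $1$ for the route of length $0$ when $t$ is even, we obtain~\eqref{eqn:vertexball}.
\end{proof}

\section{High-girth planar graphs}\label{sec:girth}

Here is the positive half of Theorem~\ref{thm:main} in explicit form.

\begin{theorem}\label{thm:girth}
Let $t\ge1$ and $d\ge4$, and let $G$ be a planar graph of maximum degree at most $d$ and girth greater than $10t$. Then $\chi'_t(G)\le\tau'_t(d)$ if $t$ is odd, and $\chi_t(G)\le\tau_t(d)$ if $t$ is even.
\end{theorem}

\begin{proof}
We use induction on the number of edges, and may assume that $G$ is connected.

If $G$ is a tree, identify a vertex of degree at most $1$ with a middle vertex of a new path $P$ of length $2t+1$. The resulting tree is an ear of itself with spine $P$, and $\rho\ge t$ throughout $G$. By Lemma~\ref{lem:count}, colouring the elements of $G$ greedily in non-decreasing $\preceq$-order uses at most $\tau$ colours. So assume that $G$ contains a cycle.

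\begin{claim}\label{clm:ear}
$G$ has an ear whose spine has length $2t+1$.
\end{claim}

\begin{proof}
Repeatedly delete vertices of degree $1$, leaving a connected graph $C$ of minimum degree at least $2$. It suffices to find a path of length $2t+1$ in $C$ whose inner vertices have degree $2$ in $C$. Together with the deleted trees that hang from its inner vertices, such a path forms an ear.

The path clearly exists if $C$ is a cycle. Otherwise $C$ is a subdivision of a planar multigraph $M$, possibly with loops, of minimum degree at least $3$. By Euler's Formula, a planar graph of girth at least $6$ has average degree less than $3$, so $M$ has a cycle with at most five edges. As $C$ has girth greater than $10t$, one of these is subdivided into at least $2t+1$ edges, and any $2t+1$ consecutive ones form the required path.
\end{proof}

Fix such an ear, and let $e$ be the middle edge of its spine, so $\rho(e)=t+\frac12$. By induction, the elements of $G-e$ have a distance-$t$ colouring with $\tau$ colours. Keep the colours only on the elements with $\rho\le t/2$. A route through $e$ between two of these has length at least $2(\rho(e)-t/2)=t+1$, so this partial colouring is valid in $G$.

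Colour the remaining elements greedily in non-decreasing $\preceq$-order. When $x$ is reached, we have $\rho(x)>t/2$, and every coloured element $y$ satisfies $y\preceq x$. By Lemma~\ref{lem:count}, at most $\tau-1$ of them lie within distance $t$ of $x$, so a colour is available.
\end{proof}

\noindent
The same proof works when every element has its own list of $\tau$ colours. Note also that planarity is used only in Claim~\ref{clm:ear}.

\subsection{The other parities}\label{sub:other}

For $d\ge3$ and odd $\ell>t$, form $G_{\ell,d}$ from a cycle $C$ of length $\ell$ by attaching trees so that all vertices within distance $t$ of $C$ have degree $d$ and all others are leaves. This graph is planar, with maximum degree $d$ and girth $\ell$.

\begin{proposition}\label{prop:other}
If $t$ is odd, then $\chi_t(G_{\ell,d})>\tau_t(d)$. If $t$ is even and $\ell<\tau'_t(d)$, then $\chi'_t(G_{\ell,d})>\tau'_t(d)$.
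\end{proposition}

\begin{proof}
This time let the elements be the vertices if $t$ is odd and the edges if $t$ is even, and let $\tau$ be the corresponding quantity in~\eqref{eqn:edgeball}. For $e\in E(C)$, let $B_e$ be the set of elements within distance $t/2$ of $e$. Since $\ell>t$, this ball is the same as in the $d$-regular tree. So it consists of $\tau$ elements, any two within distance $t$ of each other.

Suppose there is a distance-$t$ colouring with $\tau$ colours. Each colour class $X$ then meets each $B_e$ exactly once, whence
\[
\ell=\sum_{x\in X}|\{e\in E(C): x\in B_e\}|.
\]
If $x$ is not an edge of $C$, its term is even. Indeed, reflecting $C$ in its vertex nearest to $x$ pairs up the edges counted, since the only edge fixed by the reflection is at distance at least $\ell/2>t/2$ from $x$. As $\ell$ is odd, every colour class must contain an edge of $C$. This is impossible if the elements are vertices, and it forces $\ell\ge\tau$ if they are edges.
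\end{proof}

\noindent
Given any $g$, take an odd $\ell>\max\{g,t\}$. For every $d>\ell$ we have $\tau'_t(d)\ge d>\ell$, so Proposition~\ref{prop:other} applies to $G_{\ell,d}$. With Theorem~\ref{thm:girth}, this completes the proof of Theorem~\ref{thm:main}.

For even $t$ one may take $\ell=\tau'_t(d)-2$, which is about twice the girth obtained in~\cite{KaLo19}. For $t=2$, this value already follows from a bound of Hud\'ak, Lu\v{z}ar, Sot\'ak and \v{S}krekovski~\cite{HLSS14}.

\end{document}
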